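\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blowup in chemotaxis models]{Blowup in chemotaxis models\\ from concentration in a single ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar Keller--Segel model with diffusion of order $\alpha\ne1$. For $\alpha<2$ and no consumption of the chemical, every nonnegative integrable initial datum with a large critical Morrey norm leads to blowup. No symmetry and no bound on the remaining mass are needed, and for $\alpha<1$ this holds in every dimension $d\ge2$. With consumption, such a purely local criterion is false, also for the classical diffusion, and we give a substitute involving the total mass. For $\alpha=1$ we obtain blowup with a logarithmic loss.
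\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the parabolic-elliptic Keller--Segel system
\begin{align}
u_t+(-\Delta)^{\alpha/2}u+\nabla\cdot(u\nabla v)&=0,\qquad x\in\R^d,\ t>0,\label{equ}\\
\Delta v-\gamma v+u&=0,\qquad x\in\R^d,\ t>0,\label{eqv}\\
u(x,0)&=u_0(x),\label{ini}
\end{align}
mainly with $d=2$. The function $u$ is the density of cells, $v$ is the concentration of their attractant, $\gamma\ge0$ is its consumption rate, and $0<\alpha\le2$. The datum $u_0\ge0$ has finite mass $M=\int u_0\dd x$.

Biler, Cie\'slak, Karch and Zienkiewicz \cite[Theorem 2.1]{BCKZ} proved that for $d=2$ blowup occurs if, for some ball $B$ of radius $R$,
\begin{equation}\label{old}
R^{\alpha-2}\int_Bu_0\dd x>C\qquad\text{and}\qquad\int_{\R^2\setminus B}u_0\dd x<\nu .
\end{equation}
Here $C$ is large and $\nu$ is small; for $\alpha=2$ and $\gamma>0$ the constant $C$ is $8\pi{\rm e}^{\sqrt\gamma R}$. They conjectured that the second condition is superfluous, and indicated that this can be shown for $\alpha$ close to $2$ \cite[Remark 2.5]{BCKZ}. We settle the conjecture for every $\alpha\neq1$: \emph{it is true if $\gamma=0$} (Theorem \ref{blow}) \emph{and false if $\gamma>0$} (Theorem \ref{ex}).

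Other criteria for nonradial data, {\it e.g.} in \cite{BK,KS,LS,LRZ}, compare the mass with a global moment. Local moments, which appear in \cite{N}, were developed further in \cite{BKZ1}. The closest results to ours are those of \cite{BKZ2,BZ}, where a large Morrey norm alone is shown to imply blowup of \emph{radial} solutions. In the radial case the mass outside a centered ball exerts no force inside it. In general it produces a strain, which may stretch the aggregate and so help diffusion. Controlling this strain is the main difficulty below.

\section{Statement of results}

A \emph{regular solution} on $[0,T)$ is a nonnegative distributional solution of \eqref{equ}--\eqref{ini} with
$$u\in\mathcal C([0,T);L^1(\R^d))\cap L^\infty_{\rm loc}((0,T);L^\infty(\R^d))$$
and $\nabla v=\nabla K_\gamma*u$, where $K_\gamma$ is the fundamental solution of $-\Delta+\gamma$. We say that \emph{blowup occurs} if there is no regular solution with $T=\infty$. The scale-invariant Morrey norm is
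$$\|u\|_{M^{d/\alpha}}=\sup_{z\in\R^d,\ r>0}r^{\alpha-d}\int_{B(z,r)}|u|\dd x\in[0,\infty].$$

\begin{theorem}\label{blow}
Let $0\le u_0\in L^1(\R^d)$ and $\gamma\ge0$.

\noindent{\rm(i)} Suppose that $d=2$ and $1<\alpha<2$, or that $d\ge2$ and $0<\alpha<1$. There is $C=C(d,\alpha)$ such that blowup occurs whenever
\begin{equation}\label{crit}
\|u_0\|_{M^{d/\alpha}}>C\big(1+\gamma^{(d-\alpha)/2}M\big).
\end{equation}

\noindent{\rm(ii)} If $d=2$, $1<\alpha<2$ and $\gamma=0$, one can take
$$C=\frac{2^{\alpha+1}\pi}{(\alpha-1)\,c_\alpha},\qquad c_\alpha=\Big(\frac\alpha2\Big)^{\alpha/2}\Big(1-\frac\alpha2\Big)^{1-\alpha/2}\in\Big[\frac12,1\Big).$$

\noindent{\rm(iii)} If $d=2$ and $\alpha=1$, blowup occurs whenever the mass $m>0$ of $u_0$ in some ball of radius $r$ satisfies
\begin{equation}\label{critlog}
\frac mr>2{\rm e}\,\Big(1+\log\frac{2M}m\Big)\big(4\pi+\sqrt\gamma M\big).
\end{equation}
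\end{theorem}

\begin{remark}
For $\gamma=0$, condition \eqref{crit} is just the first condition in \eqref{old}. The constant in (ii) tends to the critical mass $8\pi$ as $\alpha\to2$. For $1<\alpha<2$ and $\gamma=0$, data which are small in $M^{2/\alpha}$ give global solutions, see \cite{L} and the discussion in \cite[Section 2]{BKZ2}. In this range the criterion is therefore optimal up to the value of $C$. For $\alpha<1$ our constant comes from a compactness argument and is not explicit.
\end{remark}

\begin{remark}
We do not know whether the logarithm in \eqref{critlog} can be removed, and we do not treat $d\ge3$ with $\alpha\ge1$. The exponent $\alpha=1$ is special because length measure on a line belongs to $M^2(\R^2)$ and is stationary for the equation without diffusion. The same exponent is critical for the one-dimensional model \cite{BC}.
\end{remark}

Our second result shows that for $\gamma>0$ the total mass cannot be dropped from \eqref{crit}. It also shows that the first condition in \eqref{old} is then insufficient, even with a constant depending on $R$ and $\gamma$.

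\begin{theorem}\label{ex}
Let $d=2$, $\gamma>0$ and $\alpha\in(0,2]\setminus\{1\}$. For all $R>0$ and $m>0$ there is a nonnegative Schwartz function $u_0$ with $\int_{B(0,R)}u_0\dd x>m$ for which \eqref{equ}--\eqref{ini} has a global-in-time regular solution.
\end{theorem}

In contrast with \cite[Theorem 2.6]{BCKZ}, the rate $\gamma$ is fixed here before the datum is chosen.

\section{Notation and preliminaries}

We write $\Lambda=(-\Delta)^{1/2}$. The relation $f\lesssim g$ means $f\le Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$. Symmetrizing the drift term, we get for a regular solution, $t>0$ and $\varphi\in\mathcal C_b^2$,
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}\int\varphi u=-\int u\Lambda^\alpha\varphi+\frac12\iint(\nabla\varphi(x)-\nabla\varphi(y))\cdot\nabla K_\gamma(x-y)\,u(x)u(y)\dd x\dd y.
\end{equation}
In particular, mass is conserved. Also, $u\in\mathcal C((0,T);L^s)$ for $1\le s<\infty$. The hypotheses of Theorem \ref{blow} are strict inequalities for the mass of one ball, so they persist for small $t>0$. We may therefore start at a positive time.

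For $d=2$ we have (cf. \cite[Lemmas 3.1 and 4.4]{BCKZ})
\begin{equation}\label{bessel}
\nabla K_\gamma(h)=-\frac{h}{2\pi|h|^2}\,\kappa(\sqrt\gamma|h|),\qquad {\rm e}^{-s}\le\kappa(s)\le1 .
\end{equation}
In every dimension, the formula $(-\Delta+\gamma)^{-1}=\int_0^\infty{\rm e}^{-\gamma s}{\rm e}^{s\Delta}\dd s$ gives $|\nabla K_\gamma|\lesssim|x|^{1-d}$ and $|D^2K_\gamma|\lesssim|x|^{-d}$ uniformly in $\gamma$. It also shows that $\nabla K_\gamma\to\nabla K_0$ locally uniformly off the origin as $\gamma\to0$.

For a measure $\mu\ge0$ put $\rho_s(x)=s^{-d}\mu(B(x,s))$.

\begin{lemma}\label{inc}
For $|h|\le r$ and $\gamma\ge0$,
$$\int|\nabla K_\gamma(x+h-y)-\nabla K_\gamma(x-y)|\dd\mu(y)\lesssim\int_0^{4r}\big(\rho_s(x)+\rho_s(x+h)\big)\dd s+r\int_r^\infty\rho_s(x)\frac{\dd s}s .$$
If $\rho_s\lesssim s^{-\alpha}$ with $0<\alpha<1$, the right-hand side is $\lesssim r^{1-\alpha}$.
\end{lemma}

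\begin{proof}
For $|y-x|<2r$ estimate the two kernels separately. For $|y-x|\ge2r$ bound their difference by $Cr|x-y|^{-d}$. Then apply the Fubini theorem.
\end{proof}

\section{Blowup of solutions for $1\le\alpha<2$}

In this section $d=2$. We use the local moments
$$w(z,R,t)=\int p\Big(\frac{x-z}R\Big)u(x,t)\dd x,\qquad p(x)=\frac1{1+|x|^2},$$
and optimize over both the center and the radius. For this particular weight, the two resulting equations suffice to control the strain.

\begin{lemma}\label{key}
If $\nabla_zw=0$ and $R\,\partial_Rw=aw$ at $(z,R,t)$, then at this point
$$2\pi R^2\,\partial_tw\ge w\Big((1-a)w-\sqrt\gamma RM-2^{\alpha+1}\pi R^{2-\alpha}\Big).$$
\end{lemma}

\begin{proof}
By translation and scaling we may take $z=0$ and $R=1$. Since $\nabla p=-2xp^2$ and $|x|^2p=1-p$, the assumptions read
\begin{equation}\label{stat}
\int xp^2u=0,\qquad\int(2p^2-p)u=(1-a)w .
\end{equation}
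We have $\Delta p=4p^2-8p^3\ge-4p$, hence ${\rm e}^{s\Delta}p\ge{\rm e}^{-4s}p$. The formula $\Lambda^\alpha=c\int_0^\infty(1-{\rm e}^{s\Delta})s^{-1-\alpha/2}\dd s$ then gives $\Lambda^\alpha p\le2^\alpha p$. So the diffusion term in \eqref{weak} is at least $-2^\alpha w$.

Write $p=p(x)$ and $q=p(y)$. By \eqref{bessel}, the bilinear term equals $\frac1{2\pi}\iint k\,\kappa(\sqrt\gamma|x-y|)\,u(x)u(y)$, where
$$k=\frac{(xp^2-yq^2)\cdot(x-y)}{|x-y|^2}=\frac{p^2+q^2}2-\frac{pq(p+q)}2\,\frac{(|x|^2-|y|^2)^2}{|x-y|^2}.$$
We used $p-q=-pq(|x|^2-|y|^2)$. The last fraction is at most $|x+y|^2$. By symmetry, the identity
$$p^2-p^2q|x+y|^2=q(2p^2-p)-2(xp^2)\cdot(yq)$$
and \eqref{stat}, we obtain
$$\iint k\,u(x)u(y)\ge\iint\big(p^2-p^2q|x+y|^2\big)u(x)u(y)=(1-a)w^2 .$$
Finally, $|k|\,|x-y|\le|x|p^2+|y|q^2\le\frac12(p+q)$ and $0\le1-\kappa(s)\le s$. Thus the factor $\kappa$ changes the double integral by at most $\sqrt\gamma Mw$.
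\end{proof}

\begin{proof}[Proof of Theorem \ref{blow} for $1\le\alpha<2$]
Suppose that $u$ is global. For $0<a<1$ let
$$N(t)=\sup_{z,R}R^{-a}w(z,R,t).$$
Since $p\in L^s$ for every $s>1$, the H\"older inequality shows that $N$ is finite and continuous for $t>0$, and that $R^{-a}w\to0$ as $R\to0$. Moreover, $w\le M$, and $w\to0$ as $|z|\to\infty$ locally uniformly in $R$. Hence the supremum is attained. At a maximum point Lemma \ref{key} applies, and
\begin{equation}\label{Rbound}
w=NR^a,\qquad R\le(M/N)^{1/a},\qquad D_+N\ge R^{-a}\partial_tw,
\end{equation}
where $D_+$ is the lower right Dini derivative. If $u(t)$ has mass $m$ in a ball of radius $r$, then
\begin{equation}\label{Nlow}
N(t)\ge m\sup_{R>0}\frac{R^{2-a}}{R^2+r^2}=c_{2-a}\,mr^{-a}\ge\tfrac12mr^{-a}.
\end{equation}

\emph{Case $1<\alpha<2$.} Take $a=2-\alpha$. Lemma \ref{key} and \eqref{Rbound} give
$$2\pi D_+N\ge\frac{N^2}{R^\alpha}\bigg(\alpha-1-\Big(\frac{\gamma^{a/2}M}N\Big)^{1/a}-\frac{2^{\alpha+1}\pi}N\bigg).$$
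The expression in parentheses increases with $N$. By \eqref{Nlow}, it is positive at some $t_0>0$ under the assumptions of (i) or (ii). Since $R\le(M/N)^{1/a}$, it follows that $N$ increases and $D_+N\ge cN^2$ for $t\ge t_0$, with some $c>0$. So $N$ becomes infinite in finite time, a contradiction.

\emph{Case $\alpha=1$.} Now $w/R=NR^{a-1}\ge M(N/M)^{1/a}$, so
$$2\pi D_+N\ge\frac NR\Big((1-a)M(N/M)^{1/a}-\sqrt\gamma M-4\pi\Big).$$
Let $m$ be the mass of the ball at a small time $t_0>0$ at which \eqref{critlog} holds. Put $\ell=\log(2M/m)$ and $a=\ell/(1+\ell)$. By \eqref{Nlow},
$$(1-a)M(N(t_0)/M)^{1/a}\ge\frac1{1+\ell}\,\frac m{2r}\Big(\frac m{2M}\Big)^{1/\ell}=\frac{m}{2{\rm e}(1+\ell)r}>\sqrt\gamma M+4\pi.$$
Hence $D_+N\ge cN^{1+1/a}$ for $t\ge t_0$, which is again impossible.
\end{proof}

\section{Blowup of solutions for $0<\alpha<1$}

The preceding argument needs $a=2-\alpha<1$. For $\alpha<1$ we use instead the familiar scheme of rescaling and a Liouville theorem (cf. \cite{PQS}). The limit equation has no diffusion.

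\begin{theorem}\label{liou}
Let $d\ge2$ and $0<\alpha<1$. Let $(\mu_t)_{t\ge0}$ be a vaguely continuous family of nonnegative measures with $\mu_t(B(z,r))\le C_0r^{d-\alpha}$ for all $z,r,t$. Put
\begin{equation}\label{b}
b(x,t)=\int\big(\nabla K_0(x-y)-\nabla K_0(-y)\big)\dd\mu_t(y).
\end{equation}
If $\partial_t\mu+\nabla\cdot(\mu b)=0$ in the sense of distributions, then $\mu_0=0$.
\end{theorem}

We measure the singularity of $\mu$ by an exponent $\beta\in[0,2)$, and exclude first $\beta>0$ and then $\beta=0$. The first part rests on an identity modelled on the monotonicity formula of Weiss \cite{W}. Averaged over centers distributed according to $\mu$, it expresses the growth of a Riesz energy of $\mu$ as the integral of a square.

\subsection*{Step 1. The exponent $\beta$}
Suppose that $\mu_0\ne0$. Fix $T$ so large that the inequality $T\mu_0\le{\rm d}x$ between measures fails. Constants may depend on $\mu$ and $T$.

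By Lemma \ref{inc}, $b=\nabla v$ with $-\Delta v=\mu_t$, and
$$|b(x+h)-b(x)|\lesssim|h|^{1-\alpha},\qquad b(0)=0.$$
Let $\omega(x)=(1+|x|^2)^{-(d+1)/2}$. Choose $\lambda$ such that
\begin{equation}\label{lam}
|{\rm e}^{s\Delta}b\cdot\nabla\omega|\le\lambda\omega\qquad\text{for }0\le s\le1,
\end{equation}
and put $\Omega={\rm e}^{\lambda t}\omega$ and $\chi=(T-t)^2\Omega$. In Steps 1--3, time integrals are taken over $(0,T)$. For $0<r\le4$ and $0<s\le2$ define
$$\Phi(r)=\iint\chi\rho_r^2\dd\mu_t\dd t,\qquad U_s={\rm e}^{s\Delta}\mu_t,\qquad A(s)=\iint\chi U_s^3\dd x\dd t .$$
Each of $\Phi(r)$, $A(r^2)$ and $\iint\chi\rho_r^3\dd x\dd t$ is comparable to
$$\int\sum_Q\chi(x_Q,t)\,r^{-2d}\mu_t(Q)^3\dd t,$$
where $Q$ runs over a grid of cubes with centers $x_Q$ and side comparable to $r$. This follows from the Jensen inequality and the bound $\omega(x+h)\lesssim(1+|h|)^{d+1}\omega(x)$. Subdividing cubes, and using the growth bound and $\mu_0\neq0$, we get
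\begin{equation}\label{Phi}
\Phi(2r)\approx\Phi(r),\qquad\Phi(r)\lesssim\Phi(s)\ \text{ for }s\le r,\qquad1\lesssim\Phi(r)\lesssim r^{-2\alpha}.
\end{equation}
Therefore
$$\beta:=\limsup_{r\to0}\frac{\log\Phi(r)}{\log(1/r)}\in[0,2\alpha]\subset[0,2).$$

For fixed $t$ and $x$ let $g_x(h)=v(x+h)-v(x)-b(x)\cdot h$. For $r\le1$ put
$$e(r)=\iint\chi\,r^{-d-4}\int_{|h|<r}\big(g_x^2+r^2|\nabla g_x|^2\big)\dd h\dd\mu_t(x)\dd t.$$
We claim that
\begin{equation}\label{en}
e(r)^{1/2}\lesssim\frac1r\int_0^r\Phi(s)^{1/2}\dd s+\int_r^1\Phi(s)^{1/2}\frac{\dd s}s .
\end{equation}
For the part containing $\nabla g_x(h)=b(x+h)-b(x)$, use Lemma \ref{inc}, the Minkowski inequality and \eqref{Phi}. The term with $\rho_s(x+h)$, $s\le4r$, is controlled by
$$\iint\chi\rho_r\rho_s^2\dd y\dd t\lesssim\Phi(r)^{1/3}\Phi(s)^{2/3}\lesssim\Phi(s).$$
Scales $s>1$ contribute a constant, which is absorbed since $\Phi\gtrsim1$. The part containing $g_x$ follows from this one and $g_x(h)=\int_0^1h\cdot\nabla g_x(\sigma h)\dd\sigma$.

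\subsection*{Step 2. The case $\beta>0$ is impossible}
Assume that $0<\beta<2$, and put
$$q=2-\beta/2,\qquad Eg=h\cdot\nabla g-qg .$$
The operator $E$ measures the deviation of $g$ from homogeneity of degree $q$.

\begin{lemma}\label{weiss}
Let $g\in\mathcal C^1(\R^d)$, let $-\Delta g=\nu$ be a Radon measure, and let $\psi\in\mathcal C_c^\infty(0,\infty)$. Then, with $\psi=\psi(|h|)$,
$$\bigg|\int\frac{\psi\,Eg}{|h|^{d+2-\beta}}\dd\nu+(d+2-\beta)\int\frac{\psi\,(Eg)^2}{|h|^{d+4-\beta}}\dd h\bigg|\lesssim\int\frac{|\psi'|\,(g^2+|h|^2|\nabla g|^2)}{|h|^{d+3-\beta}}\dd h .$$
\end{lemma}

\begin{proof}
After mollification we may assume that $g$ is smooth. Write $g=|h|^q\Gamma(\tau,\theta)$ with $\tau=\log|h|$ and $\theta\in\mathbb S^{d-1}$. Then $Eg=|h|^q\Gamma_\tau$ and
$$\Delta g=|h|^{q-2}\big(\Gamma_{\tau\tau}+(d+2-\beta)\Gamma_\tau+q(q+d-2)\Gamma+\Delta_\theta\Gamma\big).$$
Since $2q=4-\beta$, integration by parts shows that the first integral in the lemma equals
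$$-(d+2-\beta)\iint\psi\Gamma_\tau^2\dd\tau\dd\theta+\frac12\iint\psi_\tau\big(\Gamma_\tau^2+q(q+d-2)\Gamma^2-|\nabla_\theta\Gamma|^2\big)\dd\tau\dd\theta.\qedhere$$
\end{proof}

The next lemma limits how close the potential can be to a homogeneous function at all points of the measure at once. It is in the spirit of the square function estimates in noninteger dimension of Chousionis, Prat and Tolsa \cite{CPT}. In our range it has a short proof.

\begin{lemma}\label{coer}
For $\mu=\mu_t$, every ball $B=B(z,r)$ and $0<\delta<1$,
$$r^{-2d}\mu(B)^3\lesssim\delta^2\int_B\rho_{\delta r}^2\dd\mu+\delta^{-2}r^{-d-4}\int_B\int_{|h|<3r}(Eg_x)^2\dd h\dd\mu(x),$$
with a constant depending only on $d$ and $\beta$.
\end{lemma}

\begin{proof}
By scaling, let $z=0$ and $r=1$. Put $m=\mu(B)$.

Suppose first that the points of $B$ within distance $\delta$ of some hyperplane carry mass at least $m/2$. Split this set into $n\lesssim\delta^{1-d}$ pieces $S$ of diameter less than $\delta$. Then
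$$\int_B\rho_\delta^2\dd\mu\ge\delta^{-2d}\sum_S\mu(S)^3\ge\delta^{-2d}n^{-2}(m/2)^3\gtrsim\delta^{-2}m^3,$$
as required.

Otherwise, every affine function $\Theta$ satisfies
\begin{equation}\label{aff}
\int_B\Theta^2\dd\mu\gtrsim\delta^2m\big(\Theta(0)^2+|\nabla\Theta|^2\big).
\end{equation}
Indeed, if $|\Theta(0)|\ge2|\nabla\Theta|$, then $|\Theta|\ge|\Theta(0)|/2$ on $B$. If not, then $|\Theta|\ge\delta|\nabla\Theta|$ on a subset of $B$ of mass at least $m/2$.

For $\zeta\in\mathcal C_c^\infty(B(0,2))$ let $\Theta_\zeta(x)=-\int Eg_x(y-x)\Delta\zeta(y)\dd y$. In the variable $y$ we have $-\Delta Eg_x(y-x)=(y-x)\cdot\nabla\mu+\frac\beta2\mu$. Thus
$$\Theta_\zeta(x)=-\int\Big((y-x)\cdot\nabla\zeta+\big(d-\tfrac\beta2\big)\zeta\Big)\dd\mu(y)$$
is affine in $x$. Fix $\zeta\ge0$ equal to $1$ on $B$, and let $\zeta_i=y_i\zeta$. Then
$$\Theta_\zeta(0)+\sum_{i=1}^d\partial_i\Theta_{\zeta_i}=\frac\beta2\int\zeta\dd\mu\ge\frac\beta2m .$$
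On the other hand, for $x\in B$ each of $\Theta_\zeta(x)^2$ and $\Theta_{\zeta_i}(x)^2$ is $\lesssim\int_{|h|<3}(Eg_x)^2\dd h$. Applying \eqref{aff} to these $d+1$ functions completes the proof.
\end{proof}

Let $0<\e\le\e_0=\frac18\min(\beta,2-\beta)$ and $0<R<\frac18$. Define
$$\psi_R(r)=\big((r/R)^\e+(R/r)^\e\big)^{-1},\qquad W(r)=r^\beta\psi_R(r),$$
so that $r|\psi_R'|\le\e\psi_R$. Put
\begin{gather*}
I=\int_0^1W\Phi\frac{\dd r}r,\qquad J=\int_0^1W\Phi^{1/2}\frac{\dd r}r,\\
D=\iint\chi\int_{|h|<1/2}\frac{W(|h|)(Eg_x)^2}{|h|^{d+4}}\dd h\dd\mu_t(x)\dd t .
\end{gather*}
The definition of $\beta$ and \eqref{en} give $\Phi(r)+e(r)\le C_\e r^{-\beta-\e/2}$. In particular, $I<\infty$. Up to and including \eqref{absorb}, implicit constants are independent of $R$, $\e$ and $\delta$.

The ratio $W(r)/W(s)$ is at most $(r/s)^{\beta+\e}$ for $s<r$, and at most $(r/s)^{\beta-\e}$ for $s>r$. Since $0<\beta-\e_0<\beta+\e_0<2$, estimate \eqref{en} and the Young inequality for the measure ${\rm d}r/r$ yield
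\begin{equation}\label{hardy}
\int_0^1We\,\frac{\dd r}r\lesssim I.
\end{equation}

We now prove that
\begin{equation}\label{D}
D\lesssim\e I+J+R^\e .
\end{equation}
Let $\psi$ be $\psi_R$ times a standard cutoff which equals $1$ on $[2r_0,\frac12]$ and vanishes outside $[r_0,1]$. Apply Lemma \ref{weiss} to $g_x$ and integrate against $\chi\dd\mu_t(x)\dd t$. By \eqref{hardy}, the right-hand side is
$$\lesssim\e I+R^\e+W(r_0)e(2r_0),$$
and the last term tends to $0$ with $r_0$. So it suffices to prove, uniformly in $r_0$, that
\begin{equation}\label{flux}
-\iiint\chi(x,t)\,\eta(|h|)\,Eg_x(h)\dd\mu_t(x)\dd\mu_t(y)\dd t\le CJ,
\end{equation}
where $h=y-x$ and $\eta(r)=\psi(r)r^{\beta-2-d}$. The crucial observation is the decomposition
$$Eg_x(h)=\frac\beta4\,h\cdot(b(y)-b(x))-q\,k(x,y),\qquad k=v(y)-v(x)-\frac{b(x)+b(y)}2\cdot h,$$
in which $k$ is \emph{antisymmetric}.

By antisymmetry, in the term with $k$ we may replace $\chi(x,t)$ by $\frac12(\chi(x,t)-\chi(y,t))$. For $|h|\le1$ this is $O(|h|\chi(x,t))$, while $|k|\lesssim|h|^{2-\alpha}\le|h|$. The Cauchy--Schwarz inequality gives
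\begin{equation}\label{cs}
\iint(T-t)\,\omega\rho_r\dd\mu_t\dd t\lesssim\Phi(r)^{1/2}.
\end{equation}
Hence the term with $k$ is bounded in absolute value by
$$C\int_0^1W(r)\iint\chi\rho_{2r}\dd\mu_t\dd t\,\frac{\dd r}r\lesssim J.$$

For the other term we use the equation. Let $\varphi(h)=\int_{|h|}^\infty r\eta(r)\dd r\ge0$, so that $\nabla\varphi=-\eta h$. Differentiate $\iint\chi(x,t)\varphi(y-x)\dd\mu_t\dd\mu_t$ in time. This quantity is nonnegative at $t=0$ and zero at $t=T$, so
$$-\iiint\chi\eta\,h\cdot(b(y)-b(x))\dd\mu_t\dd\mu_t\dd t\le\iiint|\chi_t+b\cdot\nabla\chi|\,\varphi\dd\mu_t\dd\mu_t\dd t .$$
Here $|\chi_t+b\cdot\nabla\chi|\lesssim(T-t)\omega$ and $\int\varphi(y-x)\dd\mu_t(y)\le\int_0^1W\rho_r(x)\,{\rm d}r/r$. By \eqref{cs} the right-hand side is $\lesssim J$. This proves \eqref{flux} and \eqref{D}.

Next, multiply the inequality of Lemma \ref{coer} by $r^{-d}\chi(z,t)$ and integrate in $z$ and $t$. The left-hand side becomes comparable to $\Phi(r)$, and the first term on the right to $\delta^2\Phi(\delta r)$. Integrate the result against $W\,{\rm d}r/r$ over $(0,\frac16)$. Since $W(r)\le\delta^{-\beta-\e}W(\delta r)$, we obtain
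\begin{equation}\label{absorb}
I\lesssim\delta^{2-\beta-\e_0}I+\delta^{-2}D+R^\e\lesssim\big(\delta^{2-\beta-\e_0}+\delta^{-2}\e\big)I+\delta^{-2}(J+R^\e).
\end{equation}
Fix first $\delta$, and then $\e$, so small that the term with $I$ is absorbed. Since $\Phi^{1/2}\lesssim r^{-3\beta/4}$ and $W\le R^\e r^{\beta-\e}$, we have $J\lesssim R^\e$. Therefore
$$R^\beta\Phi(R)\lesssim I\lesssim R^\e\qquad\text{for all }0<R<\tfrac18 .$$
This contradicts the definition of $\beta$.

\subsection*{Step 3. The case $\beta=0$ is impossible}
For smooth solutions, $(T-t)\mu-1$ satisfies the same continuity equation as $\mu$, so it cannot change sign along trajectories. We justify this idea by a commutator estimate in the manner of \cite{CET}. In this step $\|\cdot\|_p$ is the norm of $L^p(\chi\dd x\dd t)$.

Since $|\Delta\omega|\lesssim\omega$, there is $C_1$ such that $\tilde A(s)={\rm e}^{-C_1s}A(s)$ is strictly decreasing on $(0,2]$ and
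$$-{\rm e}^{C_1s}\tilde A'(s)\ge6\iint\chi U_s|\nabla U_s|^2\dd x\dd t.$$
As $\beta=0$, the function $s^{1/n}\tilde A(s)$ tends to $0$ as $s\to0$. It thus attains its maximum over $(0,1]$ at some $s_n$. Strict monotonicity of $\tilde A$ implies $s_n\to0$. For large $n$ and $s=s_n$ we therefore have
\begin{equation}\label{good}
s\iint\chi U_s|\nabla U_s|^2\le\frac{A(s)}n,\qquad A(\sigma)\lesssim\Big(\frac s\sigma\Big)^{1/n}A(s)\quad\text{for }\sigma\le s .
\end{equation}
The H\"older inequality, applied to the heat kernel, gives $s^2|\nabla U_s|^4\lesssim U_sU_{2s}^3$. Writing $|\nabla U|^3=(U|\nabla U|^2)^{1/2}(|\nabla U|^4/U)^{1/2}$, we deduce
\begin{equation}\label{grad}
\sqrt s\,\|\nabla U_s\|_3\lesssim n^{-1/6}A(s)^{1/3}\qquad\text{for }s=s_n .
\end{equation}

Let $b_s={\rm e}^{s\Delta}b$, so that $\nabla\cdot b_s=-U_s$. Put
$$\tau_s={\rm e}^{s\Delta}(\mu b)-U_sb_s=2\int_0^s{\rm e}^{(s-\sigma)\Delta}\big((\nabla U_\sigma\cdot\nabla)b_\sigma\big)\dd\sigma .$$
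From $|\nabla U_\sigma|\lesssim\sigma^{-1/2}U_{2\sigma}$ we get $\|\nabla U_\sigma\|_3\lesssim\sigma^{-1/2}A(\sigma)^{1/3}$. We also have $\|\nabla b_\sigma\|_3\lesssim A(\sigma)^{1/3}$. To see this, write $\nabla b_\sigma=D^2K_0*U_\sigma$ on a unit ball. Apply the Calder\'on--Zygmund inequality to the part of $U_\sigma$ in the doubled ball. The remaining part contributes a bounded function, by the growth bound on $\mu_t$. Then sum over balls with the weight $\chi$, and recall that $A\gtrsim1$.

The heat semigroup is bounded on $L^{3/2}(\omega\dd x)$ for times at most $1$. Hence \eqref{good} gives
\begin{equation}\label{tau}
\|\tau_s\|_{3/2}\lesssim\sqrt s\,A(s)^{2/3}\qquad\text{for }s=s_n .
\end{equation}

Now drop the index $s=s_n$ from $U$ and $\tau$, and let $Z=(T-t)U-1$. The equation $U_t+\nabla\cdot(Ub_s)=-\nabla\cdot\tau$ gives $Z_t+\nabla\cdot(Zb_s)=-(T-t)\nabla\cdot\tau$, and so
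$$\partial_tZ_+^2+\nabla\cdot(Z_+^2b_s)=UZ_+^2-2(T-t)Z_+\nabla\cdot\tau .$$
Integrate against $\Omega$. We have $\Omega_t+b_s\cdot\nabla\Omega\ge0$ by \eqref{lam}, and $Z_+=0$ at $t=T$. Using \eqref{grad} and \eqref{tau}, we find, as $n\to\infty$,
$$\int\omega Z_+^2\big|_{t=0}\dd x+\iint\Omega UZ_+^2\dd x\dd t\lesssim\iint\chi|\tau|\big(|\nabla U|+U\big)\dd x\dd t=o(1)A(s_n).$$
Since $UZ_+^2\ge\frac12(T-t)^2U^3-U$, the second term on the left is at least $\frac12A(s_n)-C$. Hence $A(s_n)$ is bounded, and then
$$\int\omega\big(T{\rm e}^{s_n\Delta}\mu_0-1\big)_+^2\dd x\to0.$$
Thus $T\mu_0\le{\rm d}x$, contrary to the choice of $T$. Theorem \ref{liou} is proved.\qed

\subsection*{Step 4. Proof of Theorem \ref{blow} for $0<\alpha<1$}
For a global regular solution put $N(t)=\|u(t)\|_{M^{d/\alpha}}$. This function is locally bounded on $(0,\infty)$, because $N(t)\lesssim\|u(t)\|_{L^{d/\alpha}}$.

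\begin{lemma}\label{doubl}
There is $C=C(d,\alpha)$ with the following property. If $t_0>0$ and $N=N(t_0)\ge C(1+\gamma^{(d-\alpha)/2}M)$, then $N(t)>2N$ for some $t$ with
$$t_0\le t\le t_0+CN^{-1}(2M/N)^{\alpha/(d-\alpha)}.$$
\end{lemma}

\begin{proof}
Otherwise, for each $n$ there is a counterexample with $C=n$. Choose a ball $B(z,r)$ in which $u(t_0)$ has mass at least $\frac12Nr^{d-\alpha}$. Then $r\le(2M/N)^{1/(d-\alpha)}$. The function
$$u_n(x,t)=\frac{r^\alpha}N\,u\Big(z+rx,\ t_0+\frac{r^\alpha t}N\Big)$$
solves \eqref{equ}--\eqref{eqv} with diffusion coefficient $1/N\le1/n$ and consumption rate $\gamma_n=\gamma r^2\le(2/n)^{2/(d-\alpha)}$. Its Morrey norm is at most $2$ for $0\le t\le n$, and $\int_{B(0,1)}u_n(0)\ge\frac12$.

Let $X_n$ be an integral curve of the bounded continuous field $\nabla K_{\gamma_n}*u_n$ with $X_n(0)=0$. Replace $u_n(x,t)$ by $u_n(x+X_n(t),t)$. The drift becomes
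$$b_n(x,t)=\int\big(\nabla K_{\gamma_n}(x-y)-\nabla K_{\gamma_n}(-y)\big)u_n(y,t)\dd y .$$
By Lemma \ref{inc}, the fields $b_n$ are uniformly H\"older continuous in $x$, and they vanish at $x=0$. For $\varphi\in\mathcal C_c^\infty$ we have $|\Lambda^\alpha\varphi|\lesssim(1+|x|)^{-d-\alpha}$. So the functions $t\mapsto\int\varphi u_n$ are uniformly Lipschitz. Along a subsequence, $u_n(t)$ converges vaguely for every $t\ge0$ to a measure $\mu_t$, and $\mu_t$ is vaguely continuous in $t$.

In the integral defining $b_n$, the region within distance $\delta$ of $\{0,x\}$ contributes $O(\delta^{1-\alpha})$. The region $|y|>1/\delta$ contributes $O(\delta^\alpha)$. Both bounds are uniform in $n$ for fixed $x$. Hence $b_n(t)$ converges locally uniformly to the field \eqref{b}. Passing to the limit in the equation, we obtain a solution as in Theorem \ref{liou} with $\mu_0(\overline{B(0,1)})\ge\frac12$. This is impossible.
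\end{proof}

If \eqref{crit} holds and $u$ is global, repeated use of Lemma \ref{doubl} gives increasing times $t_k>0$ with $N(t_k)\ge2^kN(t_0)$. The differences $t_{k+1}-t_k$ are bounded by a convergent geometric series. This contradicts the local boundedness of $N$, and completes the proof of Theorem \ref{blow}.\qed

\section{Global existence of large mass solutions}

We prove Theorem \ref{ex}. The scaling $u\mapsto\lambda^\alpha u(\lambda x,\lambda^\alpha t)$ allows us to take $\gamma=1$. Write $K=K_1$. For $\alpha<1$ the datum is a wide plateau, and for $\alpha>1$ it is a long filament.

\subsection*{The case $0<\alpha<1$}
We use a decreasing radius of analyticity, as in Chemin \cite{C}. Let $\|f\|_{(\lambda)}=\int{\rm e}^{\lambda|\xi|}|\hat f(\xi)|\dd\xi$, with the Fourier transform normalized by $\widehat{fg}=\hat f*\hat g$. Take $u_0=H{\rm e}^{-|x|^2/L^2}$ with $L\ge R$, where $H$ is fixed so that ${\rm e}^{-1}H\pi R^2>m$. Define
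$$\lambda(t)=L-\int_0^t\|u(s)\|_{(\lambda(s))}\dd s,\qquad Y(t)=\|\Lambda^{-\alpha}u(t)\|_{(\lambda(t))}.$$
The symbol of $\nabla K*$ is bounded by $\frac12$, and $|\xi|^{1-\alpha}$ is subadditive. Hence, while $\lambda\ge0$,
$$\|\Lambda^{1-\alpha}(u\nabla v)\|_{(\lambda)}\le\|u\|_{(\lambda)}\|\Lambda^{1-\alpha}u\|_{(\lambda)}.$$
It follows that
$$Y'\le\lambda'\|\Lambda^{1-\alpha}u\|_{(\lambda)}-\|u\|_{(\lambda)}+\|u\|_{(\lambda)}\|\Lambda^{1-\alpha}u\|_{(\lambda)}=\lambda' .$$
Thus $Y(t)\le Y(0)$ and $\lambda(t)\ge L-Y(0)$. By scaling, $Y(0)=cHL^\alpha$, which is less than $L/2$ for large $L$.

To make this a construction, apply it to the Friedrichs approximations, in which the datum and the nonlinearity are truncated to frequencies $|\xi|\le n$. These are ordinary differential equations in a Banach space. The estimate shows that their solutions are global, with $\|u(t)\|_{(L/4)}$ bounded uniformly in $n$ and $t$. A subsequence converges to a global solution with all space derivatives bounded. This limit solves a linear Fokker--Planck equation with a smooth bounded drift, so it is nonnegative and belongs to $\mathcal C([0,\infty);L^1)$.

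\subsection*{The case $1<\alpha\le2$}
Let $S(t)={\rm e}^{-t\Lambda^\alpha}$, with kernel $P_t$. We work with bounded solutions of
\begin{equation}\label{duh}
u(t)=S(t)u_0-\int_0^t\nabla S(t-s)\cdot\big(u\nabla K*u\big)(s)\dd s .
\end{equation}
Since $\nabla K\in L^1$ and $\|\nabla P_t\|_1\lesssim t^{-1/\alpha}$ is integrable at $t=0$, the standard local theory applies. Solutions are unique, continue as long as they are bounded, and preserve nonnegativity and integrability.

\subsubsection*{Step 1. Data of small height}

\begin{lemma}\label{small}
For all $m_0,\e>0$ there is $\eta>0$ with the following property. If $\|u_0\|_\infty\le\eta$ and $\sup_{x_2}\int|u_0|\dd x_1\le m_0$, then the solution of \eqref{duh} is global and $\|u(t)\|_\infty\le\e$ for all $t$.
\end{lemma}

\begin{proof}
Fix $\nu>0$ with $1/\alpha+2\nu<1$, and use the norm
$$\sup_{t>0}\Big((1+t)^\nu\|u(t)\|_\infty+(1+t)^{\nu+1/\alpha}\|\nabla K*u(t)\|_\infty\Big).$$
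We have $\|S(t)u_0\|_\infty\lesssim\min(\eta,m_0t^{-1/\alpha})$ and $\|\nabla K*P_t\|_1\lesssim\min(1,t^{-1/\alpha})$. Since $\nu\le1/(2\alpha)$, the norm of $S(t)u_0$ is at most $C(m_0)\sqrt\eta$ for $\eta\le1$.

Next, $\|\nabla K*\nabla P_s\|_1\lesssim\min(s^{-1/\alpha},s^{-2/\alpha})$. The bilinear term in \eqref{duh} is therefore bounded in our norm, because
\begin{align*}
\int_0^ts^{-1/\alpha}(1+t-s)^{-1/\alpha-2\nu}\dd s&\lesssim(1+t)^{-2\nu},\\
\int_0^t\min(s^{-1/\alpha},s^{-2/\alpha})(1+t-s)^{-1/\alpha-2\nu}\dd s&\lesssim(1+t)^{-1/\alpha-2\nu}\log(2+t).
\end{align*}
The contraction principle finishes the proof.
\end{proof}

\subsubsection*{Step 2. One-dimensional solutions}
A solution $f=f(x_1,t)$ of \eqref{duh} solves the one-dimensional system, whose kernel is $\bar K(x)=\frac12{\rm e}^{-|x|}$.

\begin{lemma}\label{oned}
If $0\le f(0)\in\mathcal C_c^\infty(\R)$, then $f$ is global and $\liminf_{t\to\infty}\|f(t)\|_\infty=0$.
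\end{lemma}

\begin{proof}
Let $m_0=\int f(0)>0$. Both $v=\bar K*f$ and $|v_x|$ are at most $m_0/2$. So \eqref{duh} gives
$$\|f(t+s)\|_\infty\le Cm_0s^{-1/\alpha}+Cm_0s^{1-1/\alpha}\sup_{[t,t+s]}\|f\|_\infty.$$
Taking $s$ small and fixed, we see that $f$ is global and uniformly bounded.

Let $\alpha=2$. Since $x\bar K'(x)\le0$, we have $\frac{\rm d}{{\rm d}t}\int x^2f\le2m_0$. The free energy $\int f\log f-\frac12\int fv$ is therefore bounded below by $-C\log(2+t)$. Its derivative is $-\mathcal D$, where $\mathcal D=\int f|(\log f-v)_x|^2$. Hence $\liminf_{t\to\infty}\mathcal D=0$. For $z=f{\rm e}^{-v}$ we have $\int z\le m_0$ and $\int z_x^2/z\le\mathcal D$. Thus
$$\|f\|_\infty\le{\rm e}^{m_0/2}\int|z_x|\le{\rm e}^{m_0/2}(m_0\mathcal D)^{1/2},$$
which proves the claim.

Let $\alpha<2$. Let $\varphi$ be any translate of $\varphi_0(\cdot/r)$, where $\varphi_0\ge0$ is a fixed bump function equal to $1$ on $[-1,1]$. Test the equation with $S(t-s)\varphi$ and symmetrize as in \eqref{weak}. We use $|x\bar K'(x)|\le1$ and $\|\partial_x^2S(s)\varphi\|_\infty\lesssim\min(r^{-2},rs^{-3/\alpha})$ to get
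$$\int\varphi f(t)\lesssim m_0rt^{-1/\alpha}+m_0^2r^{\alpha-2}.$$
Let $t\to\infty$ and then $r\to\infty$. We see that the mass of $f(t)$ in unit intervals tends to $0$ uniformly. Hence $\|S(s)f(t)\|_\infty\to0$ for each fixed $s>0$. By \eqref{duh}, $\|f(t+s)-S(s)f(t)\|_\infty\lesssim s^{1-1/\alpha}$. As $s$ is arbitrary, $\|f(t)\|_\infty\to0$.
\end{proof}

\subsubsection*{Step 3. Long filaments}
Take $0\le f_0\in\mathcal C_c^\infty(-R/2,R/2)$ of mass $m_0>m/R$. For $\vartheta\in[0,1]$ let $f^\vartheta$ be the one-dimensional solution with datum $\vartheta f_0$. By the Gronwall lemma, $\vartheta\mapsto f^\vartheta$ is Lipschitz into $L^\infty(0,T;L^1\cap L^\infty)$ for each finite $T$.

Let $\eta_1$ be the constant of Lemma \ref{small} for the pair $(m_0+1,1)$, and let $\eta_2$ be the one for $(m_0,\eta_1/2)$. By Lemma \ref{oned}, for each $\vartheta$ there is a time at which $\|f^\vartheta\|_\infty<\eta_2$. The same time works for nearby values of $\vartheta$, and at all later times $\|f^\vartheta\|_\infty\le\eta_1/2$. By compactness, there is $T$ such that
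\begin{equation}\label{Tsmall}
\|f^\vartheta(T)\|_\infty\le\eta_1/2\qquad\text{for all }\vartheta\in[0,1].
\end{equation}

Let $\zeta\in\mathcal C_c^\infty(\R;[0,1])$ equal $1$ on $[-1,1]$. For $L\ge R$ put
$$u_0(x)=f_0(x_1)\zeta(x_2/L),\qquad\tilde u(x,t)=f^{\zeta(x_2/L)}(x_1,t).$$
Then $\int_{B(0,R)}u_0\ge m_0R>m$. Consider the norm $\|F\|_X=\sup_{x_2}\|F(\cdot,x_2)\|_{L^1\cap L^\infty}$. Convolution with a kernel $k\in L^1(\R^2)$ is bounded on $X$, and $\|F\,\nabla K*G\|_X\lesssim\|F\|_X\|G\|_X$.

If $F$ satisfies
$$\|F(\cdot+ye_2)-F\|_X\lesssim\min(1,|y|/L),$$
then $k*F$ differs by $o(1)$ in $X$, as $L\to\infty$, from the convolution of $F$ in $x_1$ with $\int k\dd x_2$. This applies to $u_0$, $\tilde u$ and $\tilde u\nabla K*\tilde u$. It holds uniformly for the kernels $\nabla K$, $P_t$ and $t^{1/\alpha}\nabla P_t$ with $0<t\le T$. Integrating $K$ and $P_t$ in $x_2$ gives the one-dimensional kernels, while their $x_2$-derivatives integrate to zero. Hence $\tilde u$ satisfies \eqref{duh} up to an error which is $o(1)$ in $L^\infty(0,T;X)$.

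By the Gronwall lemma for weakly singular kernels, for large $L$ the true solution $u$ exists on $[0,T]$, and $\|u(T)-\tilde u(T)\|_X\to0$. In view of \eqref{Tsmall}, for large $L$ we have
$$\|u(T)\|_\infty\le\eta_1,\qquad\sup_{x_2}\int u(T)\dd x_1\le m_0+1 .$$
Lemma \ref{small} now continues $u$ to all $t>0$. Theorem \ref{ex} is proved.\qed

\end{document}
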